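\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}
\title{Generalized property F via three-fold branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

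\begin{abstract}
We give a short proof of the theorem of Li and Ruan that the Reshetikhin--Turaev mapping class group representations of a weakly group-theoretical modular fusion category have finite projective image, in every genus and with arbitrary labeled framed points. Every mapping class is the lift of a braid under a three-fold branched cover of the sphere. Lifting string nets along this cover, we show that a modular fusion category $\cA$ has generalized property F whenever the center of the wreath product $\cA\wr S_3$ has finite braid group images. For weakly group-theoretical $\cA$, the latter is a theorem of Green and Nikshych.
\end{abstract}
\maketitle

\section{Introduction}

A braided fusion category has \emph{property F} if the braid group representations defined by its objects all have finite image. Naidu and Rowell \cite{NR11} conjectured that this happens exactly when the category has integer Frobenius--Perron dimension. Finiteness was established for group-theoretical categories in \cite{ERW08}, and for weakly group-theoretical ones by Green and Nikshych \cite{GN21}.

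A modular fusion category also gives projective representations of the mapping class groups of surfaces of any genus with labeled framed points. It has \emph{generalized property F} if all of these have finite image. Early results concern the closed torus \cite{NS10}, pointed categories \cite{BW18}, and twisted doubles of finite groups \cite{Gus18}. For weakly group-theoretical categories, Liu and Ruan \cite{LR24} treated the symmetric mapping class groups of closed surfaces. Li and Ruan \cite[Thm.~5.2]{LiRuan} then proved generalized property F for these categories, with their positive spherical structures. Their proof carries the method of Green and Nikshych over to higher genus. It combines Natale's structure theorem \cite{Nat18}, a tensor-power formula for graded string-net spaces, an invariant Lagrangian subcategory in an eighth power, the theorem of \cite{Gus18}, and the comparison of Turaev--Viro and Reshetikhin--Turaev theories.

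In this paper, we deduce the theorem of Li and Ruan directly from the statement about braid groups, applied to a larger category (Theorem~\ref{thm:main}). For a spherical fusion category $\cC$, let $\cW=\cC\wr S_3$ be the crossed product $\cC^{\boxtimes3}\rtimes S_3$. Let $\Sigma$ be a closed surface with a finite set $P$ of marked points. We construct two surjections
\[
\Hom_{\cW}(\one,Y^{\otimes n})\xrightarrow{\ \Lambda\ }\cS\xrightarrow{\ L\ }\SN_{\cC}(\Sigma\setminus P).
\]

First, $\cS$ is a space of $\cW$-colored string nets on a sphere with $n$ marked points, and $Y$ is an object of the center $\cZ(\cW)$. The map $\Lambda$ turns the braiding of $Y$ into half-twists of the sphere (Lemma~\ref{lem:braid}).

Second, a $\cW$-colored graph on the sphere describes a three-sheeted branched cover together with a $\cC$-colored graph on it. This defines $L$, which intertwines homeomorphisms of the sphere with their lifts (Lemma~\ref{lem:lift}). By a classical theorem of Hilden, every mapping class of $\Sigma$ is such a lift.

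Hence, if $\cZ(\cW)$ has property F, every string net on $\Sigma\setminus P$ has a finite orbit under the mapping class group. When $\cC$ is modular, Dehn twists act on Reshetikhin--Turaev spaces through string nets. Their images therefore have finitely many conjugates, and the theorem follows.

This reduction is valid for every modular fusion category. The weakly group-theoretical hypothesis enters only through the braid group theorem of \cite{GN21}, which we quote, and whose proof rests on \cite{Nat18,ERW08}. No result of \cite{LiRuan} is used, and the spherical structure need not be positive.

The closest precedent is \cite{LR24}, where the symmetric mapping class groups are reached through the braidings of a $\mathbb Z/2$ permutation gauging. The principle that permutation symmetries in genus zero see covering surfaces comes from the theory of permutation orbifolds; see Barmeier and Schweigert \cite{BS11} for a topological version. What we add is the use of three sheets, which reaches all mapping classes, and of the split extension $\cC\wr S_3$, which makes it unnecessary to construct a gauging.

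Section~\ref{sec:prelim} collects the results that we quote and extends Hilden's theorem to marked points. Sections~\ref{sec:sphere} and~\ref{sec:lift} construct $\Lambda$ and $L$. Section~\ref{sec:main} proves the main theorem.

\subsection*{Notation and conventions}
Categories are $\mathbb C$-linear, and pivotal categories are taken to be strict. Diagrams are read from bottom to top. Surfaces are oriented, and $\Sigma$ is closed and connected. Graphs and maps are piecewise linear, and homeomorphisms preserve orientation. Permutations act on the right.

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$\Irr(\cC)$, $\cZ(\cC)$ & Simple objects up to isomorphism; Drinfeld center\\
$d(X)$, $\theta_X$ & Dimension and twist of a simple object\\
$\Mod(\Sigma,P)$, $\PMod(\Sigma,P)$ & Mapping classes fixing $P$ setwise; pointwise\\
$\PMod^{\mathrm{fr}}(\Sigma,P)$ & Mapping classes fixing each point of $P$ and its framing\\
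$\SN_{\cC}(S)$ & String-net space of a surface $S$\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fusion categories}
A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to one built from $\mathrm{Vec}$ by iterated extensions by finite groups. This class is stable under Deligne products, extensions by finite groups, and Drinfeld centers \cite[Prop.~4.1]{ENO11}.

\begin{Thm}[Green--Nikshych {\cite[Thm.~7.2]{GN21}}]\label{thm:GN}
For every object $Y$ of a weakly group-theoretical braided fusion category and every $n$, the braid group on $n$ strands has finite image in $\operatorname{Aut}(Y^{\otimes n})$.
\end{Thm}

We also need the standard induced objects of the center \cite{DS07}, \cite[Ch.~9]{TV17}. For an object $T$ of a pivotal fusion category $\cW$, put
\[
I(T)=\bigoplus_{U\in\Irr(\cW)}U\otimes T\otimes U^*.
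\]
For any object $U$, write $\id_U=\sum_\alpha\iota_\alpha\pi_\alpha$, with $\pi_\alpha:U\to U_\alpha$, $\iota_\alpha:U_\alpha\to U$ and $U_\alpha\in\Irr(\cW)$. Set
\begin{equation}\label{eq:i}
i_{U,T}=\sum_\alpha\pi_\alpha\otimes\id_T\otimes\,\iota_\alpha^*\;:\;U\otimes T\otimes U^*\longrightarrow I(T).
\end{equation}
These maps exhibit $I(T)$ as a coend. It is an object of $\cZ(\cW)$, with half-braiding $\beta_Z:Z\otimes I(T)\to I(T)\otimes Z$ determined by
\begin{equation}\label{eq:half}
\beta_Z\circ(\id_Z\otimes\, i_{U,T})=(i_{Z\otimes U,T}\otimes\id_Z)\circ(\id_{Z\otimes U\otimes T\otimes U^*}\otimes\coev_Z),
\end{equation}
where $\coev_Z:\one\to Z^*\otimes Z$ is the coevaluation.

\subsection{Mapping class groups and branched covers}
A three-fold branched cover $p:\Sigma\to S^2$ is \emph{simple} if the monodromy around each branch value is a transposition. Its monodromy group is then transitive and generated by transpositions, so it is $S_3$. As $S_3$ has trivial center, $p$ has no nontrivial deck transformations. We say that a homeomorphism $f$ of $\Sigma$ \emph{covers} a homeomorphism $h$ of $S^2$ if $pf=hp$. Such an $h$ preserves the set of branch values.

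\begin{Thm}[Hilden \cite{Hil76}; see also \cite{BE79,BW85}]\label{thm:Hilden}
For every $\Sigma$ there is a simple three-fold branched cover $p:\Sigma\to S^2$ such that every homeomorphism of $\Sigma$ is isotopic to one that covers a homeomorphism of $S^2$.
\end{Thm}

The reason is that the standard Dehn twist generators are lifts of half-twists; see \cite[Thm.~2.1.3]{Apo01}. Marked points are handled by general position.

\begin{lem}\label{lem:marked}
Let $P\subset\Sigma$ be finite. There are a simple three-fold branched cover $p:\Sigma\to S^2$ and a finite set $B\subset S^2$, containing $p(P)$ and the branch values, such that every class in $\PMod(\Sigma,P)$ has a representative covering a homeomorphism of $(S^2,B)$.
\end{lem}

\begin{proof}
Take $p$ as in Theorem~\ref{thm:Hilden}, and let $B_0$ be its set of branch values. Call a configuration of points of $\Sigma$ \emph{generic} if their images under $p$ are distinct and lie outside $B_0$. After precomposing $p$ with a homeomorphism, we may assume that $P$ is generic. Put $B=B_0\cup p(P)$.

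Let $f_0$ fix $P$ pointwise. Choose an isotopy $f_t$, not required to fix $P$, from $f_0$ to a map $f_1$ covering some $h_1$. Both $f_0(P)$ and $f_1(P)$ are generic, and the non-generic configurations have codimension two. After perturbing the isotopy relative to its ends, $f_t(P)$ is therefore generic for all $t$.

By isotopy extension, there is an isotopy $k_t$ of $S^2$ fixing $B_0$, with $k_0=\id$ and $k_t(p(x))=p(f_t(x))$ for $x\in P$. Lift it to an isotopy $\tilde k_t$ of $\Sigma$ with $\tilde k_0=\id$. Uniqueness of path lifting gives $\tilde k_t(x)=f_t(x)$ for $x\in P$. Thus $\tilde k_t^{-1}f_t$ is an isotopy fixing $P$ from $f_0$ to $\tilde k_1^{-1}f_1$. The last map covers $k_1^{-1}h_1$, which preserves $B_0$ and fixes $p(P)$.
\end{proof}

\subsection{String nets and Reshetikhin--Turaev representations}\label{sec:RT}
Let $\cC$ be a spherical fusion category. A \emph{$\cC$-colored graph} in a surface $S$ has oriented edges labeled by objects and coupons labeled by morphisms. If the boundary of a closed disk $D$ is transverse to such a graph $\Gamma$, the graphical calculus evaluates $\Gamma\cap D$ to a morphism $\langle\Gamma\cap D\rangle$. The \emph{string-net space} $\SN_{\cC}(S)$ is spanned by colored graphs, modulo isotopy and \emph{local relations} \cite{Kir11}. These say that $\sum_a c_a\Gamma_a=0$ whenever the $\Gamma_a$ agree outside a disk $D$ and $\sum_a c_a\langle\Gamma_a\cap D\rangle=0$. In particular, parallel edges can be fused into one edge, and the contents of a disk can be replaced by one coupon. The group $\PMod(\Sigma,P)$ acts on $\SN_{\cC}(\Sigma\setminus P)$ by moving graphs.

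Now let $\cA$ be modular. Give the points of $P$ framings, signs, and arbitrary labels in $\cA$. This includes surfaces with labeled boundary, whose theory is defined by capping each boundary circle with a marked disk. Let $V$ be the Reshetikhin--Turaev state space, which we may assume to be nonzero. The group of framed mapping classes preserving labels and signs acts projectively on $V$. Its subgroup $\PMod^{\mathrm{fr}}(\Sigma,P)$ has finite index and is generated by finitely many Dehn twists $\tau_\gamma$, about simple closed curves $\gamma\subset\Sigma\setminus P$ \cite[Ch.~4]{FM12}. We use three basic properties of the theory \cite[Chs.~IV--V]{Tur10}, \cite[Chs.~4--5]{BK01}.

\begin{enumerate}
\item[(RT1)] Place a colored graph at the middle level of the cylinder $\Sigma\times[0,1]$, which carries vertical ribbons over $P$. The resulting operator respects the local relations, so we get a linear map $\Phi:\SN_{\cA}(\Sigma\setminus P)\to\End(V)$.
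\item[(RT2)] Let $\gamma(X)$ be the curve $\gamma$ labeled by $X$, and put
\[
\omega_\gamma=\sum_{X\in\Irr(\cA)}d(X)\,\theta_X^{-1}\,\gamma(X)\in\SN_{\cA}(\Sigma\setminus P).
\]
With the appropriate handedness convention, $\tau_\gamma$ acts by a nonzero multiple of $\Phi(\omega_\gamma)$. This is the surgery formula: the mapping cylinder of $\tau_\gamma$ is obtained by $(-1)$-surgery along $\gamma\times\{1/2\}$, relative to the surface framing (compare \cite{Rob94}).
\item[(RT3)] The image of $\tau_\gamma$ in $\PGL(V)$ has finite order. Indeed, cutting along $\gamma$ diagonalizes it with eigenvalues among the twists $\theta_X^{\pm1}$, up to a common scalar, and twists are roots of unity \cite{Vafa88}.
\end{enumerate}

\section{String nets on the marked sphere}\label{sec:sphere}

Fix a spherical fusion category $\cC$. The \emph{wreath product} $\cW=\cC\wr S_3$ is the extension $\cC^{\boxtimes3}\rtimes S_3$ given by permuting the factors. Its objects are direct sums of \emph{monomial} objects $(X;s)$, where $X=(X_1,X_2,X_3)$ is a triple of objects of $\cC$ and $s\in S_3$ is the \emph{degree}. The structure is given by
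\begin{gather*}
(X;s)\otimes(X';s')=\bigl((X_k\otimes X'_{ks})_k\,;\,ss'\bigr),\qquad
(X;s)^*=\bigl((X^*_{ks^{-1}})_k\,;\,s^{-1}\bigr),\\
\Hom_{\cW}\bigl((X;s),(X';s)\bigr)=\bigotimes_{k=1}^3\Hom_{\cC}(X_k,X'_k),
\end{gather*}
with no nonzero morphisms between different degrees. Composition, tensor products of morphisms, and the duality morphisms are computed entry by entry. Thus $\cW$ is a pivotal fusion category. Its simple objects are monomial, and so are tensor products and duals of monomial objects. We abbreviate $(\one,\one,\one;s)$ to $s$.

Write $S^2=\mathbb R^2\cup\{\infty\}$ and $B=\{b_1,\dots,b_n\}$, with $b_j=(j,0)$. A \emph{diagram} is a graph in $S^2$ colored by monomial objects of $\cW$ and morphisms between them, in which exactly one edge ends at each $b_j$. This edge must be labeled by a permutation, and the graph avoids $B$ otherwise. Let $\cS$ be the span of diagrams, modulo isotopies of $S^2$ fixing $B$ and local relations in disks disjoint from $B$. The points $b_j$ are unframed, so an isotopy may rotate around them.

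The group $\Mod(S^2,B)$ acts on $\cS$. It is generated by the half-twists $h_1,\dots,h_{n-1}$, where $h_j$ exchanges $b_j$ and $b_{j+1}$ with $b_j$ passing above \cite[Sec.~9.1]{FM12}. On the algebraic side, put
\[
Y=\bigoplus_{s\in S_3}I(s)\in\cZ(\cW),\qquad
R_j=\id_Y^{\otimes(j-1)}\otimes\,\beta_Y\otimes\id_Y^{\otimes(n-j-1)}.
\]
The $R_j$ generate the image of the braid group in $\operatorname{Aut}(Y^{\otimes n})$.

The next lemma is a version of the known description of string nets on punctured spheres in terms of the center \cite{Kir11}. We prove the form that we need.

\begin{lem}\label{lem:braid}
There is a surjective linear map $\Lambda:\Hom_{\cW}(\one,Y^{\otimes n})\to\cS$ such that $\Lambda(R_j\circ v)=h_j\Lambda(v)$ for all $j$ and $v$.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_n$ be monomial, let $s_1,\dots,s_n\in S_3$, and put $M_j=U_j\otimes s_j\otimes U_j^*$. A morphism $\varphi:\one\to M_1\otimes\cdots\otimes M_n$ determines a \emph{standard diagram} $\Gamma(\varphi)$. It has a single coupon $\varphi$ below $B$, from which a band of three strands $M_j$ rises towards each $b_j$. The middle strand ends at $b_j$, and the two outer strands are joined by a cap just above $b_j$ (Figure~\ref{fig:twist}, left).

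The space $\Hom_{\cW}(\one,Y^{\otimes n})$ is the direct sum of the spaces of such $\varphi$, over all $s_j\in S_3$ and $U_j\in\Irr(\cW)$. Define $\Lambda(\varphi)=\Gamma(\varphi)$ on these summands. For arbitrary monomial $U_j$ we then have
\begin{equation}\label{eq:Lambda}
\Lambda\bigl((i_{U_1,s_1}\otimes\cdots\otimes i_{U_n,s_n})\circ\varphi\bigr)=\Gamma(\varphi).
\end{equation}
To see this, insert $\id_{U_j}=\sum_\alpha\iota_\alpha\pi_\alpha$ on each cap, slide the two factors down opposite sides into the coupon, and compare with \eqref{eq:i}.

For surjectivity, let $r_j$ be the vertical ray from $b_j$ up to $\infty$. The complement $\Delta$ of these closed rays is an open disk. Isotope a given diagram so that it avoids $\infty$, arrives at each $b_j$ from below, and crosses the rays transversally along edges. Fuse the edges crossing $r_j$ into a single edge, using the label $\one$ if there are none. Then replace the part of the diagram lying in a large closed disk in $\Delta$ by one coupon. The result is a standard diagram, and it lies in the image of $\Lambda$ by \eqref{eq:Lambda}.

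Finally, let $v=(i_{U_1,s_1}\otimes\cdots\otimes i_{U_n,s_n})\circ\varphi$. Naturality of $\beta$ and \eqref{eq:half} give
\[
\beta_Y\circ(i_{U_j,s_j}\otimes i_{U_{j+1},s_{j+1}})
=(i_{M_j\otimes U_{j+1},\,s_{j+1}}\otimes i_{U_j,s_j})\circ(\id_{M_j\otimes M_{j+1}}\otimes\coev_{M_j}).
\]
By \eqref{eq:Lambda}, $\Lambda(R_j\circ v)$ is the standard diagram obtained by composing $\varphi$ with $\coev_{M_j}$, with cap $M_j\otimes U_{j+1}$ at $b_j$ and cap $U_j$ at $b_{j+1}$. Split the first of these caps into parallel strands. The band $M_{j+1}$ now ends at $b_j$. The band $M_j$ rises to the left of $b_j$, passes over it, descends, turns upward along $\coev_{M_j}$, and ends at $b_{j+1}$. This is the diagram $h_j\Gamma(\varphi)$ (Figure~\ref{fig:twist}, right).
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\draw (-0.6,0)--(-0.6,1.6) arc[start angle=180,end angle=0,radius=0.6]--(0.6,0);
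\draw (0,0)--(0,1.6);
\fill (0,1.6) circle (2pt);
\node[above] at (0,1.6) {$b_j$};
\node[below] at (-0.7,0) {$U_j$};
\node[below] at (0,-0.08) {$s_j$};
\node[below] at (0.7,0) {$U_j^*$};
\begin{scope}[xshift=3.8cm]
\draw[line width=2pt] (0,0)--(0,1.6);
\draw[line width=2pt] (1.4,0)--(1.4,1.6);
\fill (0,1.6) circle (3pt);
\fill (1.4,1.6) circle (3pt);
\node[above] at (0,1.65) {$b_j$};
\node[above] at (1.4,1.65) {$b_{j+1}$};
\node[below] at (0,0) {$M_j$};
\node[below] at (1.4,0) {$M_{j+1}$};
\draw[->] (2.3,1)--(3.4,1) node[midway,above] {$h_j$};
\end{scope}
\begin{scope}[xshift=8.9cm]
\draw[line width=2pt] (-0.8,0)--(-0.8,1.6)
  arc[start angle=180,end angle=0,radius=0.8]--(0.8,1)
  arc[start angle=180,end angle=360,radius=0.45]--(1.7,1.6);
\draw[line width=2pt] (0,0)--(0,1.6);
\fill (0,1.6) circle (3pt);
\fill (1.7,1.6) circle (3pt);
\node[above] at (0,1.65) {$b_j$};
\node[above] at (1.7,1.65) {$b_{j+1}$};
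\node[below] at (-0.9,0) {$M_j$};
\node[below] at (0.2,0) {$M_{j+1}$};
\end{scope}
\end{tikzpicture}
\caption{A band of a standard diagram, and the action of a half-twist. Each thick line is a band of three strands, ending as on the left.}
\label{fig:twist}
\end{figure}

\section{Lifting string nets to branched covers}\label{sec:lift}

Given $(\Sigma,P)$, choose $p$ and $B$ as in Lemma~\ref{lem:marked}. Choose coordinates on $S^2$ so that $B$ is positioned as in Section~\ref{sec:sphere}.

A diagram $\Gamma$ is \emph{balanced} if the source and target of each coupon have the same degree. As in homotopy quantum field theory \cite{TV12}, the degrees then define a covering. Take three copies, numbered $1,2,3$, of each complementary region of $\Gamma$. Along an edge labeled $(X;s)$, glue copy $k$ on its left to copy $ks$ on its right. Since $\Gamma$ is balanced, the sheets close up to three disks over each coupon. Coning off over $B$ gives a three-fold cover $p_\Gamma:\Sigma_\Gamma\to S^2$, branched at most over $B$.

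The remaining data of $\Gamma$ color its preimage. Label the seam between copies $k$ and $ks$ by $X_k$. If a coupon is a pure tensor $\varphi_1\otimes\varphi_2\otimes\varphi_3$, label its lift having copy $k$ on the left by $\varphi_k$. The tensor product formula in $\cW$ says precisely that these labels fit together. The edges ending over $B$ are labeled $\one$, and we erase them. We obtain a $\cC$-colored graph $\widetilde\Gamma$ in $\Sigma_\Gamma\setminus p_\Gamma^{-1}(B)$.

Since $p$ has no nontrivial deck transformations, there is at most one homeomorphism $u:\Sigma_\Gamma\to\Sigma$ with $pu=p_\Gamma$. Define
\[
L(\Gamma)=
\begin{cases}
u(\widetilde\Gamma)\in\SN_{\cC}(\Sigma\setminus P)&\text{if $\Gamma$ is balanced and $u$ exists},\\
0&\text{otherwise}.
\end{cases}
\]
This expression is multilinear in the factors $\varphi_k$, so it extends to arbitrary coupon labels.

\begin{lem}\label{lem:lift}
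The assignment $L$ induces a surjective linear map $L:\cS\to\SN_{\cC}(\Sigma\setminus P)$. If a homeomorphism $f$ of $(\Sigma,P)$ covers a homeomorphism $h$ of $(S^2,B)$, then $L\circ h=f\circ L$.
\end{lem}

\begin{proof}
The cover associated with $h\Gamma$ is $hp_\Gamma:\Sigma_\Gamma\to S^2$, with the same graph $\widetilde\Gamma$. Moreover, $pu=p_\Gamma$ if and only if $p(fu)=hp_\Gamma$. Hence $L(h\Gamma)=fL(\Gamma)$. An isotopy of $S^2$ fixing $B$ lifts to an isotopy of $\Sigma$ fixing $p^{-1}(B)$, so this also shows that $L$ is invariant under isotopy.

Next, consider a local relation $\sum_a c_a\Gamma_a=0$ in a disk $D$ disjoint from $B$. Unbalanced terms contain a zero coupon and may be discarded, and we may assume that all coupons are pure tensors. The covers $p_{\Gamma_a}$ agree outside $D$ and are unbranched over $D$, so they are canonically identified. Let $D_1,D_2,D_3$ be the components of the preimage of $D$, numbered by the sheets at the point of $\partial D$ from which the evaluation is read. Composition, tensor products and duality in $\cW$ are entrywise, so
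\[
\langle\Gamma_a\cap D\rangle=\langle\widetilde\Gamma_a\cap D_1\rangle\otimes\langle\widetilde\Gamma_a\cap D_2\rangle\otimes\langle\widetilde\Gamma_a\cap D_3\rangle.
\]
The graphs $\widetilde\Gamma_a$ agree outside the $D_k$. By the local relations in these three disks, the class of $\widetilde\Gamma_a$ is a fixed trilinear function of the three evaluations. It is therefore a linear function of $\langle\Gamma_a\cap D\rangle$, and $\sum_a c_aL(\Gamma_a)=0$. Thus $L$ is well defined on $\cS$.

For surjectivity, recall the rays $r_j$ and their complementary disk $\Delta$. The preimage $p^{-1}(\Delta)$ consists of three disks, and each open ray has three lifts. Push a given graph in $\Sigma\setminus P$ off the finite set $p^{-1}(B\cup\{\infty\})$, and make it transverse to the lifted rays. Fuse and evaluate as in the proof of Lemma~\ref{lem:braid}. This shows that $\SN_{\cC}(\Sigma\setminus P)$ is spanned by graphs with one coupon in each of the three disks and one edge across each of the $3n$ lifted rays.

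Each such graph lifts a standard diagram. Indeed, the coupon and the middle strands of a standard diagram form a tree containing $B$. Number the sheets of $p$ over the complement of this tree, and let $s_j$ be the permutation by which they are joined across the $j$th middle strand. Then $s_1\cdots s_n$ is the identity, since $p$ is unbranched over the coupon. For any monomial objects $U_j$ of trivial degree, the diagram $\Gamma(\varphi_1\otimes\varphi_2\otimes\varphi_3)$ is balanced and defines the cover $p$. Its lift has one coupon $\varphi_k$ in each of the three disks, and the edges crossing the three lifts of $r_j$ are labeled by the three entries of $U_j$. These entries and the morphisms $\varphi_k$ can be chosen freely, so $L$ is surjective.
\end{proof}

\begin{Thm}\label{thm:SN}
Let $\cC$ be a spherical fusion category such that $\cZ(\cC\wr S_3)$ has property F. Then, for every $(\Sigma,P)$, the group $\PMod(\Sigma,P)$ acts on $\SN_{\cC}(\Sigma\setminus P)$ through a finite group.
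\end{Thm}

\begin{proof}
The operators $R_j$ generate a finite group. By Lemma~\ref{lem:braid}, so do the operators $h_j$ on $\cS$. Hence $\Mod(S^2,B)$ has finite image in $\operatorname{GL}(\cS)$. By Lemma~\ref{lem:marked}, every class in $\PMod(\Sigma,P)$ has a representative $f$ covering some homeomorphism $h$ of $(S^2,B)$. By Lemma~\ref{lem:lift}, the action of $f$ on $\SN_{\cC}(\Sigma\setminus P)$ is determined by the action of $h$ on $\cS$. So only finitely many operators occur.
\end{proof}

\section{Generalized property F}\label{sec:main}

We pass from string nets to state spaces by means of a classical fact about groups.

\begin{lem}[Dietzmann]\label{lem:Dietzmann}
Let $Q$ be a group generated by a finite, conjugation-invariant set $E$ of elements of finite order. Then $Q$ is finite.
\end{lem}

\begin{proof}
Choose $m\geq1$ with $x^m=1$ for all $x\in E$. Every element of $Q$ is a product of elements of $E$. If a letter occurs $m$ times in such a product, move these occurrences to the front, conjugating the other letters as they are passed, and cancel them. This shortens the product. So every element is a product of at most $(m-1)|E|$ letters.
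\end{proof}

\begin{Thm}\label{thm:main}
Let $\cA$ be a modular fusion category. If $\cZ(\cA\wr S_3)$ has property F, then $\cA$ has generalized property F. In particular, every weakly group-theoretical modular fusion category has generalized property F.
\end{Thm}

\begin{proof}
Let $(\Sigma,P)$ and $V$ be as in Section~\ref{sec:RT}. Since $\PMod^{\mathrm{fr}}(\Sigma,P)$ has finite index in the label-preserving mapping class group, it suffices to show that its image $Q$ in $\PGL(V)$ is finite. Choose Dehn twists $\tau_{\gamma_1},\dots,\tau_{\gamma_r}$ generating $\PMod^{\mathrm{fr}}(\Sigma,P)$, and let $E\subset Q$ consist of the images of all their conjugates.

By (RT2), the conjugate $f\tau_{\gamma_i}f^{-1}=\tau_{f(\gamma_i)}$ maps to the projective class of
\[
\Phi(\omega_{f(\gamma_i)})=\Phi(f\cdot\omega_{\gamma_i}).
\]
By Theorem~\ref{thm:SN}, each $\omega_{\gamma_i}$ has a finite orbit, so $E$ is finite. Its elements have finite order by (RT3). Lemma~\ref{lem:Dietzmann} now shows that $Q$ is finite.

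If $\cA$ is weakly group-theoretical, then so are $\cA^{\boxtimes3}$, its $S_3$-extension $\cA\wr S_3$, and the center $\cZ(\cA\wr S_3)$. The center therefore has property F by Theorem~\ref{thm:GN}.
\end{proof}

\begin{rmk}
As observed in \cite[Lem.~2.3]{LiRuan}, projective finiteness also gives finiteness for the linear representation of the usual central extension. The pure part of that extension is generated by finitely many elements acting with finite order. The determinant thus takes finitely many values on it, and its image contains only finitely many scalars.
\end{rmk}

\begin{rmk}
We have $\FPdim\cZ(\cA\wr S_3)=36\,\FPdim(\cA)^6$, which is an integer if $\cA$ is weakly integral. By Theorem~\ref{thm:main}, the conjecture of Naidu and Rowell on braid groups would therefore imply generalized property F for all weakly integral modular fusion categories.
\end{rmk}

\end{document}
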